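\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}

\title{Decomposing torsion quadratic forms over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real field of transcendence degree one over $\Q$. We show that every weakly isotropic quadratic form over $F$ has a binary torsion subform. It follows that every torsion form over $F$ is an orthogonal sum of binary torsion forms. Arason and Pfister proved this last statement for the rational function field over a number field, and the case of an arbitrary curve was open. We also show that it fails for every real finitely generated field of transcendence degree at least two.
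\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context}

Let $F$ be a real field. A quadratic form $q$ over $F$ is \emph{torsion} if some orthogonal multiple $m\times q$, $m\geq 1$, is hyperbolic. It is \emph{weakly isotropic} if some such multiple is isotropic. The binary torsion forms are the forms $\langle x,-x\sigma\rangle$ with $x\in F^*$ and $\sigma$ a nonzero sum of squares. An orthogonal sum of such forms is called \emph{strongly balanced}.

In 1966, Pfister \cite{Pf66} proved that a form is torsion if and only if all its signatures vanish. The torsion subgroup of the Witt group is generated by binary forms, so a torsion form becomes strongly balanced once enough hyperbolic planes are added to it. One asks for which fields the hyperbolic planes are unnecessary.

In 1977, Arason and Pfister \cite[Satz 5]{AP77} showed that all torsion forms are strongly balanced when $F=k(X)$, with $k$ a real number field. They also found a torsion form over $\Q(X,Y)$ which is not strongly balanced.

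In 2026, Archita and Becher \cite{AB26} obtained a positive answer for real fields of transcendence degree one over a hereditarily pythagorean field. No number field is pythagorean, and they record as open the question whether the theorem of Arason and Pfister extends to the finite extensions of $k(X)$. They also generalise the counterexample \cite[Theorem 2.7]{AB26}, and note that the known counterexamples all live over rational function fields in two variables over a real field.

\subsection{Main results}

We answer the question about finite extensions of $k(X)$.

\begin{thm}\label{main}
Let $F$ be a real field of transcendence degree at most $1$ over $\Q$, for instance the function field of a smooth curve over a number field which has a real point.

(i) Every weakly isotropic form over $F$ has a binary torsion subform.

(ii) Every torsion form over $F$ is strongly balanced.
\end{thm}

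This is Theorem \ref{curves}. In the language of \cite{Be06}, part (i) says that the minimal weakly isotropic forms over $F$ are binary.

\medskip

In higher dimension the answer is always negative.

\begin{thm}\label{converse}
Let $F$ be a real field, finitely generated and of transcendence degree at least $2$ over $\Q$. There is a torsion $2$-fold Pfister form over $F$ which has no binary torsion subform.
\end{thm}

This is Theorem \ref{higher}. The essential case is that of an arbitrary surface. Together the two theorems give a classification.

\begin{cor}
Let $F$ be a real finitely generated field. All torsion forms over $F$ are strongly balanced if and only if $F$ has transcendence degree at most $1$ over $\Q$.
\end{cor}

\subsection{Structure of the article}

In \S\ref{prelim} we recall some classical facts and prove two lemmas, one on real quadratic forms and one on approximation.

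In \S\ref{seccurves} we prove Theorem \ref{main}. A relation of weak isotropy determines a lattice on which the form is indefinite at \emph{every} real point of the curve, including the points where it degenerates. We lower the rank of this lattice one step at a time. At each step the new lattice is the kernel of a linear form, which is first chosen continuously and then approximated. Only sections of a given algebraic vector bundle are approximated, so no information on the rational points of the curve or of its Jacobian is needed.

In \S\ref{secsurfaces} we treat surfaces. We build a quaternion algebra from two small tangent discs in the real locus. Intersection numbers modulo $2$ show that it is not split by the square root of any sum of squares.

In the short \S\ref{sechigher} we pass to higher dimension by specialisation.

\subsection{Notation}

Fields have characteristic zero. Forms over a field are nondegenerate unless we say otherwise. We refer to \cite{Lam05} for their algebraic theory. We write $\Sigma(F)$ for the group of nonzero sums of squares in $F$. By Artin's theorem, these are the elements of $F^*$ which are positive at every ordering.

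If $V$ is a variety over a number field $k$, then $V(\R)$ denotes the set of real points of $V$ viewed as a $\Q$-scheme. It is the disjoint union of the sets $V^\tau(\R)$, where $\tau$ runs over the real embeddings of $k$. A closed point, or a valuation, is called \emph{real} if its residue field is real.

A possibly degenerate quadratic form on a real vector space, with values in a one-dimensional real vector space, is called \emph{indefinite} if it takes values in both open half-lines.

\section{Background and preliminaries}\label{prelim}

\subsection{Some known statements}

The following is a form of the Artin--Lang theorem, for which see \cite{BCR98}.

\begin{prop}\label{artinlang}
Let $V$ be a smooth integral variety over a number field, with function field $F$, and let $f_1,\dots,f_r\in F^*$. There is an ordering of $F$ at which all the $f_i$ are positive if and only if there is a point of $V(\R)$ at which they are all regular and positive. This point can be taken to lie over a closed point of any given dense open subset of $V$.
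\end{prop}

Thus $F$ is real if and only if $V(\R)\neq\emptyset$. A function which is positive at the real points of a dense open subset of $V$ belongs to $\Sigma(F)$.

\medskip

Let $v$ be a discrete valuation on a field $K$, with residue field $K_0$ of characteristic zero. If $v$ is real, then
\begin{equation}\label{realval}
v(x_1^2+\dots+x_m^2)=2\min_j v(x_j).
\end{equation}
Hence every element of $\Sigma(K)$ is a square times a unit whose residue lies in $\Sigma(K_0)$.

The residue $\partial_v(a,b)\in K_0^*/K_0^{*2}$ of a quaternion algebra $(a,b)$ over $K$ is the class of the unit $(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}$. It depends only on the Brauer class, and it is compatible with unramified extensions of $K$ \cite[Chapters 6 and 7]{GS06}. This gives:

\begin{prop}\label{residue}
Let $\sigma$ be a unit at $v$. If $K(\sqrt\sigma)$ splits $(a,b)$ and $\partial_v(a,b)\neq 1$, then $\partial_v(a,b)$ is the class of the residue of $\sigma$.
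\end{prop}

\subsection{Two preparatory lemmas}

Let $Q$ be a possibly degenerate quadratic form on $\R^n$. Call a nonzero linear form $c$ on $\R^n$ \emph{good} for $Q$ if the restriction of $Q$ to $\ker c$ is indefinite. This is an open condition on the pair $(Q,c)$.

\begin{lemma}\label{good}
Suppose that $n\geq 3$ and that $Q$ is indefinite.

(a) There is a good linear form.

(b) If $Q$ is nondegenerate, the set of good linear forms is path connected.
\end{lemma}

\begin{proof}
For (a), take a hyperplane containing a positive vector and a negative vector.

For (b), let $(p,m)$ be the signature of $Q$. If $p,m\geq 2$, every hyperplane meets a positive definite plane and a negative definite plane nontrivially. Then every nonzero linear form is good, and the assertion is clear.

Otherwise we may assume, after changing the sign of $Q$, that
$$Q=x_0^2-x_1^2-\dots-x_{n-1}^2.$$
As $n-1\geq 2$, every hyperplane contains a negative vector. The hyperplane $\sum c_ix_i=0$ contains a positive vector if and only if $c_0^2<c_1^2+\dots+c_{n-1}^2$. Shrinking $c_0$ to $0$ retracts this set onto $\R^{n-1}\setminus\{0\}$, which is path connected.
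\end{proof}

Let $C$ be a smooth projective integral curve over $\Q$, not necessarily geometrically connected, whose function field $F$ is real. Then $C(\R)$ is a finite nonempty disjoint union of circles. Let $H\subset F$ be the ring of functions which are regular at all real closed points.

Fix a projective embedding of $C$, and let $U\subset C$ be the complement of the quadric $\sum x_i^2=0$. It is an affine curve with $U(\R)=C(\R)$. If $f\in H$, the ideal of denominators of $f$ in $\Q[U]$ has generators $d_i$ with no common real zero, and $\sum d_i^2$ is a denominator of $f$. So $H$ is the localisation of $\Q[U]$ at the functions without real zeros. In particular it is a Dedekind domain with fraction field $F$.

Each $\xi\in C(\R)$ gives a homomorphism $H\to\R$. For a finitely generated projective $H$-module $M$, the spaces $M_\xi=M\otimes_{H,\xi}\R$ form a real vector bundle on $C(\R)$. The next lemma is the usual Stone--Weierstrass argument for algebraic vector bundles (compare \cite[Chapter 12]{BCR98}), with rational coefficients.

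\begin{lemma}\label{approx}
Let $M$ be a finitely generated projective $H$-module.

(a) Every continuous section of the bundle $(M_\xi)$ is a uniform limit of elements of $M$.

(b) If $c:M\to H$ is linear and $c_\xi\neq 0$ for all $\xi$, then $c$ is surjective. Its kernel is therefore projective, with fibres $\ker c_\xi$.
\end{lemma}

\begin{proof}
Embed $U$ as a closed subscheme of $\A^N_\Q$. Since $U(\R)\subset \R^N$ is compact, polynomials with rational coefficients are dense among the continuous functions on it. This proves (a) for free modules, hence for their direct summands.

For (b), let $m_1,\dots,m_r$ generate $M$. The element $\sum c(m_i)^2$ of the ideal $c(M)$ has no real zero, so it is a unit.
\end{proof}

\section{Function fields of curves}\label{seccurves}

We keep the notation $C$, $F$, $H$. Let $q$ be a quadratic form on an $F$-vector space $E$. An \emph{indefinite lattice} for $q$ is a pair $(\Lambda,I)$, where $\Lambda\subset E$ is a finitely generated $H$-module spanning $E$ and $I$ is a nonzero fractional ideal of $H$, such that:

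\begin{itemize}
\item $q(\Lambda)\subset I$;
\item for every $\xi\in C(\R)$, the induced form $q_\xi:\Lambda_\xi\to I_\xi$ is indefinite.
\end{itemize}

As $H$ is Dedekind, $\Lambda$ is projective and $I$ is invertible. The discriminant of $q$ is a nonzero element of an invertible $H$-module, so $q_\xi$ is nondegenerate for all but finitely many $\xi$.

\begin{prop}\label{lattice}
Let $q=\langle a_1,\dots,a_n\rangle$, $n\geq 1$, and suppose that $\sum a_i\sigma_i=0$ with all $\sigma_i\in\Sigma(F)$. Then $q$ has an indefinite lattice.
\end{prop}

\begin{proof}
Write $\sigma_i=\sum_j x_{ij}^2$, and put
$$L_i=\sum_j Hx_{ij},\qquad \Lambda=L_1\oplus\dots\oplus L_n\subset F^n,\qquad I=\sum_{i,j}Ha_ix_{ij}^2.$$
Comparing valuations at each maximal ideal of $H$, one sees that $L_i^2$ is generated by the $x_{ij}^2$. Hence $q(\Lambda)\subset I$.

Fix $\xi\in C(\R)$. Each $a_ix_{ij}^2$ is a value of $q$ on $\Lambda$, so its image in $I_\xi$ is a value of $q_\xi$. These images span the line $I_\xi$, so they are not all zero. Their sum is zero. Therefore each of the two open half-lines contains one of them.
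\end{proof}

\begin{prop}\label{hyperplane}
Let $q$ be a form of dimension $n\geq 3$ which has an indefinite lattice. Then $q$ has a subform of dimension $n-1$ which has an indefinite lattice.
\end{prop}

\begin{proof}
Let $(\Lambda,I)$ be the lattice and let $\Lambda^*=\operatorname{Hom}_H(\Lambda,H)$. We first construct a continuous section $\gamma$ of the bundle $(\Lambda^*_\xi)$ such that $\gamma(\xi)$ is good for $q_\xi$ for all $\xi$.

Choose a finite set $S\subset C(\R)$ which contains all the points where $q_\xi$ is degenerate, and at least two points of each circle. At each point of $S$, Lemma \ref{good}(a) provides a good linear form. Goodness is an open condition, so these linear forms extend to good continuous sections over pairwise disjoint small closed arcs, each having its point of $S$ in its interior.

It remains to define $\gamma$ on finitely many closed arcs $J$, with values prescribed at the two ends. On $J$ the forms $q_\xi$ are nondegenerate. Since $J$ is an interval, we can trivialise the line bundle $(I_\xi)$ over $J$, and then trivialise $(\Lambda_\xi)$ in such a way that $q_\xi$ is constant. Lemma \ref{good}(b) now joins the two prescribed values by a path of good linear forms. This defines $\gamma$.

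The good linear forms make up an open subset of the total space of $(\Lambda^*_\xi)$, and this subset contains the compact image of $\gamma$. By Lemma \ref{approx}(a) there is $c\in\Lambda^*$ such that $c_\xi$ is good for every $\xi$.

Let $q^*$ be the dual form of $q$ on $E^*$, and take $c'\in\Lambda^*$ with $q^*(c')\neq 0$. For all small enough nonzero rational numbers $\eta$, the linear form $c+\eta c'$ is still good everywhere and satisfies $q^*(c+\eta c')\neq 0$. So we may assume that $q^*(c)\neq 0$. The restriction $q'$ of $q$ to the hyperplane $c=0$ of $E$ is then nondegenerate.

Let $\Lambda'$ be the kernel of $c:\Lambda\to H$. By Lemma \ref{approx}(b) we have $\Lambda'_\xi=\ker c_\xi$ for every $\xi$. Thus $(\Lambda',I)$ is an indefinite lattice for $q'$.
\end{proof}

\begin{thm}\label{curves}
Let $F$ be a real field of transcendence degree at most $1$ over $\Q$. Every weakly isotropic form over $F$ has a binary torsion subform, and every torsion form over $F$ is strongly balanced.
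\end{thm}

\begin{proof}
Let $q=\langle a_1,\dots,a_n\rangle$ be weakly isotropic. There is a relation $\sum a_i\sigma_i=0$ in which the $\sigma_i$ are sums of squares, not all zero. Passing to a subform, we may assume that none is zero. Then $n\geq 2$. We may also replace $F$ by a finitely generated subfield which contains the $a_i$ and in which the $\sigma_i$ are sums of squares.

Suppose that $F$ is a number field. Then $q$ is indefinite at each real place. By weak approximation there are two vectors spanning a plane which is indefinite at each real place, and this plane is a torsion subform.

Otherwise $F$ is the function field of a curve $C$ as above. Proposition \ref{lattice}, followed by $n-2$ applications of Proposition \ref{hyperplane}, gives a binary subform $\langle x,y\rangle$ of $q$ which has an indefinite lattice. For all but finitely many $\xi\in C(\R)$, the fibre of this lattice at $\xi$ is the real form $\langle x(\xi),y(\xi)\rangle$. Hence $-xy$ is positive at all but finitely many real points. By Proposition \ref{artinlang} it lies in $\Sigma(F)$, so $\langle x,y\rangle$ is torsion.

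Finally, a nonzero torsion form is weakly isotropic, so it has a binary torsion subform. The orthogonal complement is again torsion, and we conclude by induction on the dimension.
\end{proof}

\begin{cor}
Let $F$ be as in Theorem \ref{curves}. Every weakly isotropic form over $F$ becomes isotropic over $F(\sqrt\sigma)$ for some $\sigma\in\Sigma(F)$. Every quaternion algebra over $F$ which splits over all real closures of $F$ is split by such an extension.
\end{cor}

\begin{proof}
The form $\langle x,-x\sigma\rangle$ is isotropic over $F(\sqrt\sigma)$. For the second assertion, apply the first to the norm form, which is torsion by Pfister's theorem.
\end{proof}

\begin{rmk}
For fields with effective diagonalisation in the sense of \cite{PW79}, one decomposes a form by splitting off vectors of prescribed sign. This is not possible here. Over $\Q(\sqrt2)(X)$, the torsion form $\langle 1,-(1+X^2)\rangle$ represents no element having the same sign as $\sqrt2$ at all orderings. Indeed, let $f^2-(1+X^2)g^2$ be such an element, with $f,g$ coprime polynomials, necessarily both nonzero. At one real place, $f$ has no real root and $\deg f\geq\deg g+1$. At the other, $g$ has no real root and $\deg f\leq\deg g+1$. So $\deg f$ and $\deg g$ would be consecutive even integers.
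\end{rmk}

\section{Function fields of surfaces}\label{secsurfaces}

This section is devoted to the proof of the following statement.

\begin{thm}\label{surfaces}
Let $F$ be a real finitely generated field of transcendence degree $2$ over $\Q$. There exist $a,b\in F^*$ such that:

(i) there is no ordering of $F$ at which $a$ and $b$ are both negative;

(ii) there is no $\sigma\in\Sigma(F)$ such that $F(\sqrt\sigma)$ splits the quaternion algebra $(a,b)$.
\end{thm}

\subsection{Two tangent discs}

Let $k$ be the algebraic closure of $\Q$ in $F$, and let $\overline V$ be a smooth projective model of $F$ over $k$. Removing its intersection with the quadric $\sum x_i^2=0$, we obtain an affine surface $V$ with $V(\R)=\overline V(\R)$. Choose a real closed point $P\in V$, with residue field $\kappa$. We also write $P$ for the corresponding $\kappa$-point of $V_\kappa=V\times_k\kappa$.

Embed $V$ as a closed subvariety of $\A^N_k$ and write $P=(p_1,\dots,p_N)$. We may assume that $p_1$ generates $\kappa$ over $k$. After multiplying the first coordinate by a large integer, we have
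\begin{equation}\label{generic}
\sum_i(p_i^\tau-p_i^{\tau'})^2\neq 0
\end{equation}
for all distinct embeddings $\tau,\tau':\kappa\to\C$ which agree on $k$.

Let $(\nu_1,\dots,\nu_N)\in\kappa^N$ be a nonzero tangent vector to $V_\kappa$ at $P$. For a rational number $r>0$, define the following elements of $\kappa[V]$:
$$\rho=\sum_i(x_i-p_i)^2,\qquad \ell=\sum_i\nu_i(x_i-p_i),\qquad s=\rho-r\ell,\qquad t=\rho+r\ell.$$
Let $\mathrm N$ be the norm from $\kappa[V]$ to $k[V]$, and write $\mathrm Ns=ss'$ and $\mathrm Nt=tt'$ with $s',t'\in\kappa[V]$. The curve $s=0$ in $V_\kappa$ is smooth at $P$, because $\sum\nu_i^2\neq 0$. Let $\Gamma$ be its irreducible component through $P$. It has a smooth $\kappa$-point, so it is geometrically integral over $\kappa$.

\begin{lemma}\label{discs}
For $r$ small enough, the following hold.

(a) Every real zero of $s$ on $V_\kappa$ lies on $\Gamma$, and $ds$ does not vanish there.

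(b) The functions $s'$ and $t'$ are positive on $\Gamma(\R)$.

(c) There is no point of $V(\R)$ at which $\mathrm Ns$ and $\mathrm Nt$ are both negative.

(d) Every function in $\kappa(\Gamma)$ which is regular on $\Gamma(\R)$ is the restriction of an element of $F$ which is regular on the image of $\Gamma(\R)$ in $V(\R)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a real embedding of $\kappa$. On the compact surface $V^\tau(\R)$, the function $\rho^\tau$ vanishes only at $P^\tau$, where it has a nondegenerate minimum. For $r$ small, $s^\tau$ is strictly convex on a fixed coordinate disc around $P^\tau$, and positive outside a smaller one. It vanishes at $P^\tau$, with nonzero differential. So $\{s^\tau\leq 0\}$ is a closed disc, bounded by a circle through $P^\tau$ along which $ds^\tau\neq 0$, and this disc shrinks to $P^\tau$ as $r\to 0$. The same holds for $t^\tau$.

The boundary circle is connected and consists of smooth points of the curve $s^\tau=0$. It is therefore contained in the component $\Gamma^\tau$. This proves (a).

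We have $(s')^\tau=\prod s^{\tau'}$, where $\tau'$ runs over the complex embeddings of $\kappa$ other than $\tau$ which agree with $\tau$ on $k$. There is a similar formula for $t'$. As $r\to 0$, the values of $(s')^\tau$ and $(t')^\tau$ on the circle tend uniformly to $\prod\rho^{\tau'}(P^\tau)$. In this product the factors with $\tau'$ real are positive. The others are nonzero by \eqref{generic} and occur in conjugate pairs. This proves (b).

At a real point where $\mathrm Ns$ and $\mathrm Nt$ are both negative, we have $s^\tau<0$ and $t^{\tau'}<0$ for some real embeddings $\tau,\tau'$ which agree on $k$. For $\tau=\tau'$ this contradicts $s+t=2\rho$. For $\tau\neq\tau'$ it is impossible once $r$ is small, since $P^\tau\neq P^{\tau'}$. This proves (c).

The morphism $\Gamma\to V$ is finite and unramified. By (b), the image of a real point of $\Gamma$ has only one complex preimage. By Nakayama's lemma, $\Gamma\to V$ is a closed immersion over an open set $V'\subset V$ which contains the image of $\Gamma(\R)$. Shrinking $V'$, we may assume that the given function is regular on the part of $\Gamma$ above $V'$. If $h_1,\dots,h_e$ generate the ideal of $V\setminus V'$, we may further replace $V'$ by the affine open set $\sum h_i^2\neq 0$, which has the same real points. The function then lifts to $k[V']$. This proves (d).
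\end{proof}

We fix such a value of $r$.

\subsection{The quaternion algebra}

Choose a totally positive element $c\in\kappa$ which has valuation $1$ at some prime of $\kappa$ inert in $\kappa(\sqrt{-1})$. Then $c$ is not a sum of two squares in $\kappa$. By Springer's theorem,
\begin{equation}\label{nottwo}
\text{$c$ is not a sum of two squares in any extension of $\kappa$ of odd degree.}
\end{equation}
In particular $c$ is not a square in such an extension.

Let $\widetilde\Gamma$ be the smooth projective model of $\Gamma$. By Lemma \ref{discs}(a) and the choice of $V$, it has the same real points as $\Gamma$. By Riemann--Roch there is a function $f$ on $\widetilde\Gamma$ whose only pole is $P$, of odd order $m$. Put
$$\varepsilon=c\,(1+f^2)\,\rho^{m+1}\in\kappa(\Gamma).$$
On $\Gamma$ the function $\rho$ has a double zero at $P$ and no other real zero, and $\mathrm Nt=2\rho t'$. So the function
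$$\varepsilon/\mathrm Nt=c(1+f^2)\rho^m/(2t')$$
is regular and positive on $\Gamma(\R)$. By Proposition \ref{artinlang} it is a sum of squares of elements of $\kappa(\Gamma)$, and by \eqref{realval} these elements are regular on $\Gamma(\R)$. Lifting them by Lemma \ref{discs}(d), we obtain $u\in\Sigma(F)$ which is regular along $\Gamma(\R)$ and restricts to $\varepsilon/\mathrm Nt$ on $\Gamma$. Set $u_2=ut'$.

The element $c/(s'(P)u_2(P))$ of $\kappa$ is totally positive. Write it as a sum of squares of elements of $\kappa$, lift these elements to $k[V]$, and add to the sum of their squares the squares of a set of generators of the ideal of the closed point $P\in V$. This gives $u'\in\Sigma(F)$, regular and positive on $V(\R)$, with $u'(P)=c/(s'(P)u_2(P))$. Set $u_1=u's'$.

We define
$$a=u'\cdot\mathrm Ns\in F^*,\qquad b=u\cdot\mathrm Nt\in F^*.$$
Part (i) of Theorem \ref{surfaces} follows from Lemma \ref{discs}(c) and Proposition \ref{artinlang}.

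In the field $K=\kappa(V)$ we have
\begin{equation}\label{ab}
a=u_1s,\qquad b=u_2t,\qquad b|_\Gamma=\varepsilon,\qquad u_1(P)u_2(P)=c,
\end{equation}
and $u_1,u_2$ are units at every real closed point of $\Gamma$.

\begin{lemma}\label{exceptional}
Let $v$ be a real discrete valuation on $K$, trivial on $\kappa$, centred at a closed point $z\in\Gamma$. Suppose that $v(s)$ is odd and that the algebraic closure $\kappa'$ of $\kappa$ in the residue field has odd degree over $\kappa$. Then $\partial_v(a,b)$ is the class of an element of $\kappa'$, and this class is not trivial.
\end{lemma}

\begin{proof}
The point $z$ is real, so $u_1$ and $u_2$ are units at $z$ and $v(a)$ is odd.

Suppose that $z\neq P$. Then $b$ is a unit at $z$. The residue is the class of $\varepsilon(z)$, which is that of $c(1+f(z)^2)$ because $m+1$ is even. If this were a square in $\kappa'$, then $c$ would be a sum of two squares in $\kappa'$, contrary to \eqref{nottwo}.

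Suppose that $z=P$. We show that the residue is the class of $c$, which is nontrivial by \eqref{nottwo}. By \eqref{realval}, $v(\rho)$ is even, so $v(\rho)\neq v(s)$. Recall that $t=2\rho-s$.

If $v(s)<v(\rho)$, then $-t/s$ is a unit with residue $1$. Thus $v(a)=v(b)$ is odd, and $\partial_v(a,b)$ is the class of the residue of $-a/b$. That residue is $u_1(P)/u_2(P)$, which has the same class as $c$ by \eqref{ab}.

If $v(s)>v(\rho)$, then $t/(2\rho)$ is a unit with residue $1$. Complete $s$ to a regular system of parameters $(x,s)$ at $P$. By \eqref{realval} we have $v(\rho)=2\min(v(x),v(s))$, whence $v(s)>v(x)$. Write
$$\rho\equiv\lambda x^2 \pmod{(x^3,xs,s^2)},\qquad \lambda\in\kappa^*.$$
Then $b/x^2$ is a unit at $v$ with residue $2\lambda u_2(P)$, and $\partial_v(a,b)$ is the class of this residue. The same element is the value at $P$ of the restriction of $b/x^2$ to $\Gamma$. This restriction is $\varepsilon/x^2$, which is $c(1+f^{-2})$ times a square. So its value at $P$ has the class of $c$.
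\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{surfaces}(ii)]
Suppose that $\sigma\in\Sigma(F)$ and that $F(\sqrt\sigma)$ splits $(a,b)$. Then $\sigma\in\Sigma(K)$, and $K(\sqrt\sigma)$ splits $(a,b)$.

By successively blowing up closed points of $\overline V_\kappa$, we obtain a smooth projective surface $W$ over $\kappa$ on which all components of $\dv(\sigma)$ and of $\dv(s)$ are smooth. The strict transform of $\Gamma$ is then $\widetilde\Gamma$. Degrees and intersection numbers will be taken over $\kappa$.

Call a smooth integral curve $Z\subset W$ \emph{real} if its function field is real. Equivalently, $Z$ has a real closed point. For a divisor $\Delta$ on $Z$, let $\Delta^{\rm re}$ be the part of $\Delta$ supported on real closed points. An extension of odd degree of $\kappa$ is real, so
\begin{equation}\label{parity}
\deg\Delta\equiv\deg\Delta^{\rm re}\pmod 2.
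\end{equation}

By \eqref{realval} we can write $\dv(\sigma)=2D+B$, where no component of $B$ is real. We claim that if $Z$ is real and $\partial_Z(a,b)$ is the class of a nonsquare $g\in\kappa(Z)^*$, then
\begin{equation}\label{half}
D\cdot Z\equiv\tfrac12\deg\,(\dv g)^{\rm re}\pmod 2.
\end{equation}
Indeed, multiplying $\sigma$ by a square changes $D$ by a principal divisor, so we may assume that $Z$ is not a component of $D$. By Proposition \ref{residue} we have $g=\sigma|_Z\cdot h^2$ for some $h\in\kappa(Z)^*$. The support of $B$ has no real closed point, so
$$(\dv g)^{\rm re}=2\,(D|_Z+\dv h)^{\rm re}.$$
The claim now follows from \eqref{parity}.

Since $\dv(s)$ is principal,
\begin{equation}\label{sum}
0=D\cdot\dv(s)\equiv\sum_{v_Z(s)\ {\rm odd}}D\cdot Z\pmod 2.
\end{equation}
We compute the terms of this sum.

If $Z$ is not real, then $D\cdot Z$ is even by \eqref{parity}.

Let $Z=\widetilde\Gamma$, for which $v_Z(s)=1$. By \eqref{ab}, the residue of $(a,b)$ is the class of $\varepsilon$, hence that of $g=c(1+f^2)$. This is not a square, since $g/f^2$ takes the value $c$ at $P$. We have $(\dv g)^{\rm re}=-2mP$, so $D\cdot\widetilde\Gamma$ is odd by \eqref{half}.

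Let $Z$ be any other real curve with $v_Z(s)$ odd. The complement of $V_\kappa$ in $\overline V_\kappa$ has no real points, and by Lemma \ref{discs}(a) all real zeros of $s$ lie on $\Gamma$. So $Z$ is an exceptional curve above a closed point of $\Gamma$, and $Z\simeq\P^1_{\kappa'}$ for a finite extension $\kappa'/\kappa$. If $[\kappa':\kappa]$ is even, then so is $D\cdot Z$. If it is odd, Lemma \ref{exceptional} lets us apply \eqref{half} with a constant $g$, and $D\cdot Z$ is again even.

Thus exactly one term of the sum in \eqref{sum} is odd, a contradiction.
\end{proof}

\section{Higher dimension}\label{sechigher}

\begin{thm}\label{higher}
Let $F$ be a real finitely generated field of transcendence degree $d\geq 2$ over $\Q$. There exist $a,b\in F^*$ satisfying conditions (i) and (ii) of Theorem \ref{surfaces}. The form $\langle 1,-a,-b,ab\rangle$ is then torsion and has no binary torsion subform.
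\end{thm}

\begin{proof}
We begin with the last assertion. By (i), all signatures of $\pi=\langle 1,-a,-b,ab\rangle$ vanish, so $\pi$ is torsion. If $\pi$ had a subform $\langle x,-x\sigma\rangle$ with $\sigma\in\Sigma(F)$, it would be isotropic over $F(\sqrt\sigma)$. This field would then split $(a,b)$, contrary to (ii).

We construct $a$ and $b$ by induction on $d$, the case $d=2$ being Theorem \ref{surfaces}. Let $d\geq 3$. Blowing up a real closed point on a smooth model of $F$ gives a discrete valuation $v$ whose residue field $F_0$ is real, finitely generated and of transcendence degree $d-1$. Let $a_0,b_0\in F_0^*$ satisfy (i) and (ii).

Some multiple of $\langle 1,-a_0,-b_0,a_0b_0\rangle$ is hyperbolic. The same multiple of $\langle 1,-a_0,-b_0\rangle$ is a subform of more than half the dimension, so it is isotropic. This gives a relation $\sigma_0=a_0\sigma_1+b_0\sigma_2$, where the $\sigma_i$ are sums of squares in $F_0$, not all zero. Exchanging $a_0$ and $b_0$ if necessary, we may assume that $\sigma_2\neq 0$.

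Lift $a_0$ to a unit $a$, lift each $\sigma_i$ to a sum of squares $\tilde\sigma_i$ in the valuation ring, and put
$$b=(\tilde\sigma_0-a\tilde\sigma_1)/\tilde\sigma_2.$$
Then $b$ is a unit lifting $b_0$, and $b$ is positive at every ordering at which $a$ is negative. This gives (i).

Suppose that $F(\sqrt\sigma)$ splits $(a,b)$, with $\sigma\in\Sigma(F)$. By \eqref{realval} we may take $\sigma$ to be a unit with residue $\bar\sigma\in\Sigma(F_0)$. An extension of $v$ to $F(\sqrt\sigma)$ has residue field $F_0(\sqrt{\bar\sigma})$. Reducing a primitive isotropic vector of $\langle 1,-a,-b\rangle$ shows that this field splits $(a_0,b_0)$. This contradicts the choice of $a_0$ and $b_0$, and proves (ii).
\end{proof}

\end{document}
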